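\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\def\bbr{\mathbb{R}}
\def\bbz{\mathbb{Z}}
\def\bbc{\mathbb{C}}
\def\Kcal{\mathcal{K}}
\def\Fcal{\mathcal{F}}
\def\Hcal{\mathcal{H}}
\def\Mass{\mathbf{M}}
\def\Flat{\mathbf{F}}

\begin{document}

\title{Morse cycles without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The explicit isomorphism between Morse homology and singular homology, which replaces critical points by their unstable manifolds, is extended from generic to arbitrary smooth metrics. Every unstable manifold is completed, inside the lower unstable manifolds, to an integral flat chain which acts on H\"older forms of every positive exponent. These chains span a complex computing integral homology. If flow lines decrease the Morse index, the unstable manifolds have finite volume and need no completion. Examples show that pseudo-cycles and cycles of finite mass do not suffice in general, and that the finite volume theorem fails for every finite order of differentiability.
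\end{abstract}

\maketitle

\section{Introduction}
This paper removes the genericity assumption from the geometric comparison of Morse homology with singular homology. For an exhausting Morse function $f$ and a metric $g$ satisfying Smale's transversality condition, Schwarz \cite{Sch-eq} glued the unstable manifolds occurring in a Morse cycle to a pseudo-cycle, and proved that this induces an isomorphism onto integral homology; on pseudo-cycles see also Zinger \cite{Zinger}. A parallel approach regards the unstable manifolds as currents. It is due to Laudenbach \cite{Laud} and to Harvey and Lawson \cite{HL}. The latter work with three axioms: the flow has finite volume, the stable and unstable manifolds have finite volume, and flow lines decrease the index. The axioms were verified for Morse--Smale flows, first with a standard form near the critical points and then in general by Minervini \cite{Min}; see also \cite{CP}. Dang and Rivi\`ere \cite{DR} obtained the same currents by spectral methods, again for Morse--Smale flows.

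Without transversality there are still chain complexes generated by the critical points, the connection matrices of Franzosa \cite{Fran}. More recently, Bao and Zhu \cite{BZ} constructed a Morse complex for clean intersections, and Kirwan and Nanda \cite{KN} a finite complex for all real-analytic data. These constructions use perturbed moduli spaces or isolating blocks, and not the unstable manifolds, as their building material. The limiting objects of the flow can indeed be wild: Calle and Liu \cite{CL} found a metric whose flow category has the wrong homotopy type.

We show that for \emph{every} smooth metric the unstable manifolds nevertheless carry the homology. Each $W^u(x)$ extends to an integral flat chain $T_x$, the added part being supported on the unstable manifolds of critical points reached from $x$ by broken flow lines, in such a way that
$$
 \partial T_x=\sum_y n(x,y)\,T_y,\qquad n(x,y)\in\bbz,
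$$
and $x\mapsto T_x$ induces an isomorphism onto $H_*(M;\bbz)$. The chain $T_x$ is continuous on $C^\alpha$-forms for every $\alpha>0$ (Theorem \ref{thm main}). If flow lines decrease the index, then $W^u(x)$ has finite volume and $T_x$ is integration over it (Theorem \ref{thm volume}). This applies to a self-indexing function with any metric, and in the Morse--Smale case it gives back the isomorphism of \cite{Sch-eq}. We also prove that the third axiom of Harvey and Lawson implies the other two (Theorems \ref{thm volume} and \ref{thm HL}).

One would like to have pseudo-cycles, or at least currents of finite mass, for all metrics. This is impossible already on $S^2\times S^2$, so the exponent $\alpha=0$ cannot be reached. Moreover, the finite volume theorem is false for metrics of class $C^r$, for every finite $r$ (Theorem \ref{thm sharp}). We do not decide whether smooth pseudo-cycles exist for all index-decreasing flows.

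The proofs use no gluing and no description of the compactified trajectory spaces. A long orbit ends exponentially close to an unstable manifold; in the $C^0$ sense this is familiar from the theory of attractors \cite{BV}. On the other hand, by Yomdin's theorem \cite{Yom}, the volume of a chain moved by the flow grows more slowly than any exponential. We play these two facts against each other.

Section \ref{sc morse} sets up the Morse complex for an arbitrary metric. Section \ref{sc flat} recalls flat homology and proves the estimate for chains moved by the flow. The isomorphism and its inverse are constructed in Section \ref{sc iso}, and Section \ref{sc ex} contains the examples.

\section{Morse homology for an arbitrary metric}\label{sc morse}
\subsection{Definitions}
Let $M$ be an $n$-manifold without boundary, $f$ an exhausting\footnote{That is, proper and bounded below. Smooth means $C^\infty$, and all data are smooth except in Theorem \ref{thm sharp} (b).} Morse function and $g$ a Riemannian metric. Let $\varphi_t$ be the flow of $X=-\nabla_gf$. We may assume that it is complete, after multiplying $g$ by a positive function equal to $1$ on any prescribed sublevel set; this does not change the orbits. For $x\in\Crit f$ of index $\mu(x)$, the sets $W^u(x)$ and $W^s(x)$ are contractible embedded submanifolds of dimensions $\mu(x)$ and $n-\mu(x)$. We orient each $W^u(x)$, which coorients $W^s(x)$. Fix small discs
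$$
 D_x=W^u(x)\cap\{f\geqslant f(x)-\epsilon_x\},
$$
and let $d_x$ be the singular chain given by an ordered smooth triangulation of $D_x$.

Write $y<x$ if a chain of nonconstant flow lines leads from $x$ to $y$. The flow is {\bf index-decreasing} if $y<x$ implies $\mu(y)<\mu(x)$. This holds for Morse--Smale pairs, and for every $g$ if $f$ is self-indexing. A {\bf lower set} is a finite set $I\subset\Crit f$ such that $y<x\in I$ implies $y\in I$. We put
$$
 A(I)=\bigcup_{y\in I}W^u(y),\qquad O(I)=\bigcup_{y\in I}W^s(y),
$$
and $J_x=\{\,y\,|\,y<x\,\}$, $B_x=A(J_x)$, $A_x=B_x\cup W^u(x)$.

\begin{lemma}\label{lm order}
Let $I$ be a lower set.
\begin{itemize}
\item[(a)] If $p_m\to p$, $t_m\to\infty$ and $\varphi_{t_m}(p_m)\to q$, then $p\in W^s(y)$ and $q\in W^u(z)$ with $z\leqslant y$.
\item[(b)] $A(I)$ is compact and $O(I)$ is an open neighborhood of it. A compact subset of $O(I)$ is moved by $\varphi_t$ into any given neighborhood of $A(I)$ for all large $t$.
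\item[(c)] If $x$ is maximal in $I$, then $H_*(O(I),O(I\setminus x);\bbz)\cong\bbz$, generated by $d_x$ in degree $\mu(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the usual convergence of orbit segments in a compact sublevel set to a broken flow line, which needs no transversality; cf.~\cite[Section 2.4]{Sch-book} and the proof of \cite[Lemma 3.4]{HL}.

If $q_m\in W^u(x)$ converges, apply (a) to points $p_m=\varphi_{-t_m}(q_m)\to x$. This shows that $A(I)$ is closed, hence compact. If $p_m\to p\in O(I)$, we may assume that all $p_m$ lie in the same $W^s(z)$. Choosing $t_m$ with $\varphi_{t_m}(p_m)\to z$ we obtain $z\in I$, so $O(I)$ is open. It contains $A(I)$ by the definition of the order. The last claim in (b) follows from (a) by contradiction.

In (c), $W^s(x)=O(I)\setminus O(I\setminus x)$ is a closed contractible submanifold of $O(I)$, and $D_x$ meets it transversely in the single point $x$. Apply the Thom isomorphism.
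\end{proof}
The integer which (c) assigns to a relative cycle is its \emph{intersection number} with $W^s(x)$. By (b), every compact subset of $O(I)$ lies in a compact, forward invariant subset of $O(I)$.

\subsection{The complex via basins of attraction}
This subsection is a version of the connection matrix construction \cite{Fran}. For $O\subset M$ open let $\Kcal_*(O)$ be the complex of smooth singular chains in $O$. Everything below also holds for the flat chains of Section \ref{sc flat}. We only use that the $\Kcal_*(O)$ are subcomplexes of $\Kcal_*(M)$ defined by a condition on compact supports, and that they receive natural quasi-isomorphisms from the smooth singular chains.

A {\bf cell system} consists of chains $T_x\in\Kcal_{\mu(x)}(M)$ and integers $n(x,y)$ with
\begin{equation}\label{eq system}
 T_x-d_x\in\Kcal_*(O(J_x)),\qquad
 \partial T_x=\sum_{y<x,\ \mu(y)=\mu(x)-1}n(x,y)\,T_y .
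\end{equation}
Let $C_*(f)$ and $C_*(I)$ be the free abelian groups on $\Crit f$ and on $I$, graded by $\mu$. Put $\partial x=\sum_y n(x,y)y$, and let $T$ be the linear map $x\mapsto T_x$.

\begin{lemma}\label{lm quasi}
For a cell system we have $\partial\circ\partial=0$. The chain maps $T\colon C_*(I)\to\Kcal_*(O(I))$, for all lower sets $I$, and $T\colon C_*(f)\to\Kcal_*(M)$ induce isomorphisms in homology.
\end{lemma}
\begin{proof}
Use induction on $\#I$, and let $x\in I$ be maximal. By Lemma \ref{lm order} (c) and (\ref{eq system}), $T_x$ generates the homology of $\Kcal_*(O(I))/\Kcal_*(O(I\setminus x))$. Hence $T$ is injective on $C_*(I)$, which gives $\partial^2=0$, and the five lemma completes the induction. Every compact set lies in some $O(I)$, so the last claim follows by a direct limit.
\end{proof}

\begin{lemma}\label{lm system}
Cell systems exist. For two of them, $(T,\partial)$ and $(T',\partial')$, there is an isomorphism $G\colon(C_*(f),\partial)\to(C_*(f),\partial')$ with $Gx-x\in C_*(J_x)$ such that $T$ and $T'G$ are chain homotopic.
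\end{lemma}
\begin{proof}
Both claims are proved by induction on $f(x)$, applying Lemma \ref{lm quasi} to $J_x$. The cycle $\partial d_x$ lies in $O(J_x)$, so $\partial d_x=T(a)-\partial e_x$ with $a\in C_*(J_x)$ and $e_x\in\Kcal_*(O(J_x))$. Put $T_x=d_x+e_x$ and $\partial x=a$.

Now suppose that $G$ and a homotopy $S\colon C_*(J_x)\to\Kcal_{*+1}(O(J_x))$ with $T-T'G=\partial S+S\partial$ are defined on $C_*(J_x)$. Put
$$
 z=G\partial x-\partial'x\in C_*(J_x),\qquad
 Y=T_x-T'_x-S\partial x\in\Kcal_*(O(J_x)).
$$
Then $\partial'z=0$ and $\partial Y=T'z$. Since $T'$ is a quasi-isomorphism over $J_x$, there are $b\in C_*(J_x)$ and $S_x\in\Kcal_*(O(J_x))$ with $z=\partial'b$ and $Y=T'b+\partial S_x$. Put $Gx=x+b$ and $Sx=S_x$.
\end{proof}
The chains obtained so far lie somewhere in the open sets $O(I)$. The problem is to move them onto the sets $A(I)$.

\section{Flat homology and the gradient flow}\label{sc flat}
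\subsection{Flat chains}
Fix a proper embedding $M\subset\bbr^\ell$. Norms, volumes and the mass $\Mass$ refer to it unless stated otherwise. An {\bf integral flat $k$-chain} is a current $T=P+\partial Q$, where $P$ and $Q$ are integer rectifiable currents with compact support, of dimensions $k$ and $k+1$. Its flat norm $\Flat(T)$ is the infimum of $\Mass(P)+\Mass(Q)$, where $P$ and $Q$ are supported in a ball containing the sublevel set under consideration. A series with summable flat norms converges to an integral flat chain. For $O\subset M$ open, let $\Fcal_*(O)$ be the complex of integral flat chains with support in $O$. We use three facts from \cite{Fed}.
\begin{itemize}
\item[(F1)] Integration over smooth singular chains induces a natural isomorphism $H_*(O;\bbz)\cong H_*(\Fcal_*(O))$ (4.4.1).
\item[(F2)] A flat $k$-chain, with real or integer coefficients, vanishes if its support has Hausdorff measure $\Hcal^k$ zero (4.1.20).
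\item[(F3)] Let $W$ be a connected oriented $k$-dimensional submanifold which is closed in an open set $U$. If $T$ is a flat $k$-chain with $U\cap\spt T\subset W$ and $U\cap\spt\partial T=\emptyset$, then on $U$ it is a constant multiple of the integration current $[W]$ (4.1.31).
\end{itemize}
Below, $C$ and $c$ are positive constants independent of the time parameters $s$ and $t$. An estimate containing $C_\epsilon$ is asserted for every $\epsilon>0$.

\subsection{Volume growth}
Volumes of maps are counted with multiplicity.
\begin{theorem}[Yomdin \cite{Yom}, see also \cite{Gro}]\label{thm Yomdin}
Let $F$ be a $C^\infty$ self-map of a closed manifold and $\sigma$ a $C^\infty$ map of $[0,1]^k$ into that manifold. Then
$$
 \limsup_{s\to\infty}\tfrac1s\log\vol_k(F^s\circ\sigma)\leqslant h_{\mathrm{top}}(F).
$$
\end{theorem}
We need this for a graph which records several times at once.
\begin{corollary}\label{cor graph}
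Let $\sigma_1,\dots,\sigma_m\colon\Delta\to M$ be smooth maps of a $k$-simplex, and let $a_1,\dots,a_m\geqslant0$ be integers. For $s\in\mathbb N$ let $h_s$ be the metric on $\Delta$ induced by
$$
 \theta\mapsto\big(\theta,\varphi_{a_1s}\sigma_1(\theta),\dots,\varphi_{a_ms}\sigma_m(\theta)\big).
$$
Then $\vol_k(\Delta,h_s)+\vol_{k-1}(\partial\Delta,h_s)\leqslant C_\epsilon e^{\epsilon s}$.
\end{corollary}
\begin{proof}
Choose a sublevel set containing the images of the $\sigma_i$. Cut off $X$ outside it, and extend the result by zero to the double $\hat M$ of a larger regular sublevel set. The forward orbits in question do not change. Regard $\Delta$ as a subset of a torus $\mathbb T^k$, and consider $F=\id\times\varphi_{a_1}\times\dots\times\varphi_{a_m}$ on $\mathbb T^k\times\hat M^m$. Since $f$ decreases strictly along nonconstant orbits, every recurrent point of $F$ is fixed. Thus every invariant probability measure has entropy zero, and $h_{\mathrm{top}}(F)=0$ by the variational principle. Apply Theorem \ref{thm Yomdin} to $\Delta$ and to its faces, parametrized by cubes.
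\end{proof}

\subsection{Chains moved by the flow}
\begin{lemma}\label{lm local}
Every critical point $y$ has a coordinate ball $U_y$, with coordinates $(u,v)\in\bbr^{\mu(y)}\times\bbr^{n-\mu(y)}$ and $\{v=0\}\subset W^u(y)$, with the following property. There is $\gamma>0$ such that for every orbit segment $(u(t),v(t))$, $0\leqslant t\leqslant t'$, in $U_y$ and every solution $\xi=(\xi_u,\xi_v)$ of the linearized equation along it,
$$
 |v(t')|\leqslant Ce^{-\gamma t'},\qquad
 |\xi_v(t')|\leqslant Ce^{-\gamma t'}\max\big(|\xi(0)|,|\xi(t')|\big).
$$
\end{lemma}
\begin{proof}
Choose coordinates in which $DX(0)$ is diagonal, with positive entries in the $u$-directions and negative ones in the $v$-directions. Straighten the local unstable manifold by a coordinate change tangent to the identity. Then $X_v(u,0)=0$. On a small ball we have $|\partial_uX_v|\leqslant C|v|$ and $\langle w,\partial_vX_v\,w\rangle\leqslant-2\gamma|w|^2$ for some $\gamma>0$. Hence $|v(t)|\leqslant Ce^{-2\gamma t}$.

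Next, $\ddot\xi=(DX)^2\xi+D^2X(X,\xi)$, where $DX(0)^2$ is positive definite and $X(0)=0$. So $\langle\xi,\ddot\xi\rangle\geqslant0$ on a small ball, and $|\xi|^2$ is convex. Therefore $|\xi(t)|\leqslant m=\max(|\xi(0)|,|\xi(t')|)$. From $\dot\xi_v=\partial_vX_v\,\xi_v+\partial_uX_v\,\xi_u$ we obtain
$$
 |\xi_v(t')|\leqslant e^{-2\gamma t'}m+C\int_0^{t'}e^{-2\gamma(t'-t)}e^{-2\gamma t}m\,dt
 \leqslant Ce^{-\gamma t'}m.\qedhere
$$
\end{proof}

We take the $U_y$ disjoint and write $\pi_y(u,v)=(u,0)$. An orbit may visit many critical points, and closeness to one unstable manifold can be lost afterwards. We therefore look for a visit which is much longer than the time remaining after it. For integers $\kappa\geqslant2$ and $N,s\geqslant1$ put
$$
 L=\kappa^{N+1},\qquad t_j=(L-\kappa^j)s\quad(0\leqslant j\leqslant N+1).
$$
The \emph{window} $[t_{j+1},t_j]$ has length $(\kappa-1)\kappa^js$, and it ends $\kappa^js$ before the time $Ls$. For $0\leqslant j\leqslant N$ and $\xi\in T_pM$ define
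\begin{gather*}
 \lambda_{j,y}(p)=\max\big(|\varphi_{t_{j+1}}(p)-y|,\,|\varphi_{t_j}(p)-y|\big),\qquad
 |\xi|_s^2=\sum_{a=0}^L|D\varphi_{as}\,\xi|^2,\\
 \rho_{j,y}=\varphi_{\kappa^js}\circ\pi_y\circ\varphi_{t_j}\colon\ \varphi_{t_j}^{-1}(U_y)\to W^u(y).
\end{gather*}

\begin{lemma}\label{lm shadow}
Let $K\subset O(I)$ be compact and forward invariant. If $r>0$ is small enough, and $\kappa$ and $N$ are then chosen large enough, the following holds for all $s\geqslant1$ and $p\in K$.
\begin{itemize}
\item[(a)] There are $j\leqslant N$ and $y\in I$ with $\lambda_{j,y}(p)<r$.
\item[(b)] If $y\in I$ and $\lambda_{j,y}(p)\leqslant2r$, then $\rho_{j,y}$ is defined near $p$ and
$$
 |\rho_{j,y}(p)-\varphi_{Ls}(p)|\leqslant Ce^{-s},\qquad
 |D\rho_{j,y}\,\xi-D\varphi_{Ls}\,\xi|\leqslant Ce^{-s}|\xi|_s\quad(\xi\in T_pM).
$$
\end{itemize}
\end{lemma}
\begin{proof}
Along an orbit which passes from a fixed smaller concentric ball to $\partial U_y$, the function $f$ drops by at least some $\delta_0>0$. Choose $r$ such that, for $y\in I$, the set $\{|p-y|\leqslant2r\}$ lies in the smaller ball and $f$ oscillates on it by less than $\delta_0$. An orbit segment with both ends in this set then stays in $U_y$.

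(a) All critical points in $K$ belong to $I$. So $f-f\circ\varphi_1\geqslant\delta>0$ on the compact set $K'$ of points of $K$ at distance at least $r$ from $I$. If the orbit of $p$ meets $K'$ during every window, the windows with even $j$ provide at least $N/2$ such times at mutual distance at least $1$. This is impossible once $N\delta/2$ exceeds the oscillation of $f$ on $K$. Hence during some window the orbit stays within distance less than $r$ of $I$, and by connectedness of a single $y\in I$.

(b) By Gronwall's inequality there is $\Lambda$ such that the first and second derivatives of $\varphi_t$ on the balls $U_y$, $y\in I$, are bounded by $Ce^{\Lambda t}$ for $t\geqslant0$. Write $\psi=\varphi_{\kappa^js}$, $(u,v)=\varphi_{t_j}(p)$ and $\zeta=D\varphi_{t_j}\xi$. The two quantities to be estimated are
\begin{align*}
 |\psi(u,0)-\psi(u,v)|&\leqslant Ce^{\Lambda\kappa^js}|v|,\\
 |D\psi(u,0)(\zeta_u,0)-D\psi(u,v)\zeta|&\leqslant Ce^{\Lambda\kappa^js}\big(|v||\zeta|+|\zeta_v|\big).
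\end{align*}
The orbit stays in $U_y$ during the window, whose ends are among the times in the definition of $|\xi|_s$. So $|\zeta|\leqslant C|\xi|_s$, and Lemma \ref{lm local} gives
$$
 |v|\leqslant Ce^{-\gamma(\kappa-1)\kappa^js},\qquad
 |\zeta_v|\leqslant Ce^{-\gamma(\kappa-1)\kappa^js}|\xi|_s,
$$
with $\gamma$ the least of the rates for $y\in I$. It suffices to take $\gamma(\kappa-1)\geqslant\Lambda+1$.
\end{proof}

We can now prove the main estimate.
\begin{theorem}\label{thm chain}
Let $I$ be a lower set and $\sigma\colon\Delta\to O(I)$ a smooth $k$-simplex, $k\geqslant1$.
\begin{itemize}
\item[(a)] For integers $t\geqslant0$ there are decompositions $(\varphi_t)_\#\sigma=R^t+E^t$ into integral currents, supported in a fixed compact subset of $O(I)$, with
$$
 \spt R^t\subset A(I),\qquad \Flat(E^t)\leqslant Ce^{-ct},\qquad
 \Mass(E^t)+\Mass(\partial E^t)\leqslant C_\epsilon e^{\epsilon t}.
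$$
\item[(b)] If $\mu(y)<k$ for all $y\in I$, then $\vol_k(\varphi_t\circ\sigma)\leqslant Ce^{-ct}$ for all $t\geqslant0$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose a compact, forward invariant $K\subset O(I)$ containing $\sigma(\Delta)$ and $A(I)$, and apply Lemma \ref{lm shadow}. Replacing $\sigma$ by the simplices $\varphi_q\circ\sigma$, $q=0,\dots,L-1$, we need only treat $t=Ls$ with $s\geqslant1$. Give $\Delta$ the metric
$$
 |w|^2_{h_s}=|w|^2+|D\sigma\,w|_s^2,
$$
to which Corollary \ref{cor graph} applies. The map $\beta=\varphi_{Ls}\circ\sigma$ has $\|D\beta\|\leqslant1$ for this metric. Number the pairs $(j,y)$ by $i=1,\dots,m$, where $m$ does not depend on $s$, and write $\lambda_i=\lambda_{j,y}\circ\sigma$ and $\beta_i=\rho_{j,y}\circ\sigma$. Each $\lambda_i$ is $1$-Lipschitz for $h_s$. The sets $\{\lambda_i<r\}$ cover $\Delta$, and
\begin{equation}\label{eq close}
 |\beta-\beta_i|+\|D\beta-D\beta_i\|\leqslant Ce^{-s}\quad\text{on }\{\lambda_i\leqslant2r\}.
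\end{equation}

(a) By the coarea formula there are $r_i\in(r,2r)$ with
$$
 \Hcal^{k-1}_{h_s}(\{\lambda_i=r_i\})\leqslant r^{-1}\vol_k(\Delta,h_s).
$$
The sets $\Omega_i=\{\lambda_i<r_i\}\setminus\bigcup_{l<i}\{\lambda_l<r_l\}$ partition $\Delta$, and their topological boundaries lie in $\partial\Delta\cup\bigcup_l\{\lambda_l=r_l\}$. Thus $[\Omega_i]$ is an integral current \cite[4.5.6, 4.5.12]{Fed}, and the $h_s$-masses of $[\Omega_i]$ and $\partial[\Omega_i]$ are at most $C_\epsilon e^{\epsilon s}$. Put
$$
 R^t=\sum_i(\beta_i)_\#[\Omega_i],\qquad
 E^t=\sum_i\big(\beta_\#[\Omega_i]-(\beta_i)_\#[\Omega_i]\big).
$$
Then $\spt R^t\subset A(I)$. By (\ref{eq close}), $\|D\beta_i\|\leqslant C$ on $\overline\Omega_i$, which gives the mass bounds. Let $\eta_i$ be the affine homotopy in $\bbr^\ell$ from $\beta_i$ to $\beta$. The $i$-th term of $E^t$ equals
$$
 \partial(\eta_i)_\#\big([0,1]\times[\Omega_i]\big)+(\eta_i)_\#\big([0,1]\times\partial[\Omega_i]\big).
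$$
The derivative of $\eta_i$ is bounded along $\Delta$ and is $O(e^{-s})$ along $[0,1]$. Both push-forwards therefore have mass at most $C_\epsilon e^{(\epsilon-1)s}$. Take $\epsilon=\frac12$.

(b) Given $\theta\in\Delta$, choose $i$ with $\lambda_i(\theta)<r$. Since $\beta_i$ maps into a manifold of dimension less than $k$, there is an $h_s$-unit vector $w$ in the kernel of $D\beta_i(\theta)$. By (\ref{eq close}), $|D\beta\,w|\leqslant Ce^{-s}$. As $\|D\beta\|\leqslant1$, the Jacobian of $\beta$ with respect to $h_s$ is at most $Ce^{-s}$. Hence $\vol_k(\beta)\leqslant C_\epsilon e^{(\epsilon-1)s}$. Non-integer times change this by a bounded factor.
\end{proof}

\section{The explicit isomorphism}\label{sc iso}
\subsection{Flat cycles from Morse cycles}
By Lemma \ref{lm order} (b), $W^u(x)$ is a closed submanifold of $\bbr^\ell\setminus B_x$. It defines a current $[W^u(x)]$ on this open set.

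\begin{theorem}\label{thm main}
Let $f$ be an exhausting Morse function and $g$ any smooth Riemannian metric. There are chains $T_x\in\Fcal_{\mu(x)}(M)$, $x\in\Crit f$, and integers $n(x,y)$ such that
\begin{itemize}
\item[(a)] $T_x=[W^u(x)]$ outside $B_x$; in particular $\spt T_x\subset A_x$,
\item[(b)] $\partial T_x=\sum n(x,y)\,T_y$, summed over $y<x$ with $\mu(y)=\mu(x)-1$,
\item[(c)] for every $\alpha\in(0,1)$ there is $C_{x,\alpha}$ with $|T_x(\omega)|\leqslant C_{x,\alpha}\|\omega\|_{C^\alpha}$ for all smooth compactly supported forms $\omega$.
\end{itemize}
For every family satisfying (a) and (b), the operator $\partial x=\sum_yn(x,y)y$ has square zero, and
$$
 \Phi\colon H_*(C_*(f),\partial)\to H_*(M;\bbz),\qquad
 \Big\{\sum_x a_x\,x\Big\}\mapsto\Big[\sum_x a_xT_x\Big],
$$
is an isomorphism. The complexes of two such families are isomorphic, compatibly with $\Phi$, by a map of the form $x\mapsto x+\sum_{y<x}b_{xy}\,y$.
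\end{theorem}
In particular, the $n(x,y)$ are unique unless two distinct comparable critical points have the same index. The freedom in the last assertion is really present, since adding $T_y$ to $T_x$, for $y<x$ of the same index, produces another such family.

\begin{proof}
If (a) holds, the support of $T_x-d_x$ lies in $A_x\setminus\{x\}\subset O(J_x)$. So a family with (a) and (b) is a cell system of flat chains, and the assertions after (c) follow from (F1) and Lemmas \ref{lm quasi} and \ref{lm system}. It remains to construct such a family.

Start with a cell system of smooth singular chains $\tau_x=d_x+e_x$, with boundary operator $\partial$ on $C_*(f)$. Let $H_x$ be the current swept out by $\tau_x$ under $\varphi_t$, $0\leqslant t\leqslant1$. The homotopy formula reads
\begin{equation}\label{eq homotopy}
 (\varphi_1)_\#\tau_x-\tau_x=\partial H_x+H(\partial x),
\end{equation}
where we extend $x\mapsto H_x$, and similar assignments, linearly. The part of $H_x$ swept out by $d_x$ vanishes, being a chain of dimension $\mu(x)+1$ in $W^u(x)$. Hence $H_x$ is given by a smooth singular chain in $O(J_x)$. Applying Theorem \ref{thm chain} (a) to its simplices we obtain
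$$
 (\varphi_t)_\#H_x=R^t_x+E^t_x,\qquad\spt R_x^t\subset B_x .
$$
The series $E_x=\sum_{t=0}^\infty E^t_x$ converges in the flat norm to an element of $\Fcal_*(O(J_x))$. Define
\begin{equation}\label{eq T}
 T_x=\tau_x+\partial E_x+E(\partial x).
\end{equation}
Then $T$ is a chain map, chain homotopic to $\tau$. This proves (b).

Pushing (\ref{eq homotopy}) forward by $\varphi_t$ and summing over $t<m$ gives
$$
 T_x=\lim_{m\to\infty}\Big((\varphi_m)_\#d_x+(\varphi_m)_\#e_x
 -\sum_{t<m}\big(\partial R^t_x+R^t(\partial x)\big)\Big).
$$
Evaluate this on a form $\omega$ with compact support disjoint from $B_x$. The terms containing $R$ are supported in $B_x$ and contribute nothing. By Lemma \ref{lm order} (b), neither does $(\varphi_m)_\#e_x$ for large $m$. Finally, $\varphi_m(D_x)$ contains the compact set $W^u(x)\cap\spt\omega$ for large $m$. This proves (a).

For (c) we interpolate between mass and flat norm, as is customary for fractal currents \cite{Zuest}. We have $T_x=\tau_x+\sum_tY^t$ with $Y^t=\partial E_x^t+E^t(\partial x)$ and
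$$
 \Mass(Y^t)\leqslant C_\epsilon e^{\epsilon t},\qquad\Flat(Y^t)\leqslant Ce^{-ct}.
$$
Let $\|\omega\|_{C^\alpha}\leqslant1$, and let $\omega_\delta$ be the mollification of $\omega$ at scale $\delta\leqslant1$. Then $\|\omega-\omega_\delta\|_{C^0}\leqslant C\delta^\alpha$ and $\|\omega_\delta\|_{C^1}\leqslant C\delta^{\alpha-1}$. With $\delta=e^{-ct}$ we find
$$
 |Y^t(\omega)|\leqslant C\delta^\alpha\Mass(Y^t)+C\delta^{\alpha-1}\Flat(Y^t)
 \leqslant C_\epsilon e^{(\epsilon-c\alpha)t}.
$$
This is summable for $\epsilon<c\alpha$.
\end{proof}

\begin{theorem}\label{thm volume}
Let $x$ be a critical point with $\mu(y)<\mu(x)$ for all $y<x$. Then $W^u(x)$ has finite volume, and $T_x=[W^u(x)]$ on all of $M$.

If the flow is index-decreasing, the $[W^u(x)]$ are thus integral currents and span a complex which computes $H_*(M;\bbz)$. In this case $n(x,y)$ is the intersection number of the sphere $\partial D_x$ with $W^s(y)$.
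\end{theorem}
\begin{proof}
Let $k=\mu(x)\geqslant1$, the case $k=0$ being trivial. The closure $\Sigma$ of $\varphi_1(D_x)\setminus D_x$ is a compact $k$-manifold in $O(J_x)$, and $W^u(x)$ is the union of $D_x$ and the $\varphi_t(\Sigma)$, $t=0,1,2,\dots$. Triangulating $\Sigma$ and applying Theorem \ref{thm chain} (b), we get
\begin{equation}\label{eq tail}
 \vol_k\big(W^u(x)\setminus\varphi_t(D_x)\big)\leqslant Ce^{-ct}.
\end{equation}
So $[W^u(x)]$ is a rectifiable current with compact support. The flat chain $T_x-[W^u(x)]$ is supported in $B_x$, a finite union of manifolds of dimension less than $k$. It vanishes by (F2).

In the index-decreasing case the boundaries have finite mass by Theorem \ref{thm main} (b). A point $y<x$ of index $k-1$ is maximal in $J_x$. The cycles $\partial d_x$ and $\partial T_x$ are homologous in $O(J_x)$, and the image of the latter in $H_{k-1}(O(J_x),O(J_x\setminus y))=\bbz$ is $n(x,y)$.
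\end{proof}

\subsubsection{Compatibility with the pseudo-cycle isomorphism}
The set $\partial D_x\cap W^s(y)$ is the space of flow lines from $x$ to $y$. For a Morse--Smale pair, $n(x,y)$ is therefore their signed count, and $(C_*(f),\partial)$ is the usual Morse complex up to sign conventions. Let $a$ be a Morse $k$-cycle, and $I$ the smallest lower set containing the points which occur in $a$. Both $\sum a_xT_x$ and the pseudo-cycle attached to $a$ in \cite{Sch-eq} lie in $A(I)$ and define classes in $H_k(O(I))$. Both have intersection number $a_x$ with $W^s(x)$, for each $x\in I$ of index $k$. Since $C_{k+1}(I)=0$, these numbers determine the class, by Lemma \ref{lm quasi}. Hence $\Phi$ is the isomorphism of \cite{Sch-eq}.

\subsection{The inverse homomorphism}
For an index-decreasing flow, the inverse of $\Phi$ is produced by the flow itself.
\begin{theorem}\label{thm inverse}
Let the flow be index-decreasing. Every class in $H_k(M;\bbz)$ contains a smooth cycle $Z$ which avoids all $W^s(y)$ with $\mu(y)>k$. For such $Z$, let $a_x$ be its intersection number with $W^s(x)$, $\mu(x)=k$. Then $a=\sum a_x\,x$ is a Morse cycle, $\Phi\{a\}=[Z]$, and
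$$
 \Flat\Big((\varphi_t)_\#Z-\sum_xa_x[W^u(x)]\Big)\leqslant Ce^{-ct}.
$$
\end{theorem}
\begin{proof}
Let $\tau$ be the cell system in (\ref{eq T}). The cycles $\tau(a)$ prove the first claim. A cycle $Z$ as in the statement lies in $O(I)$ for a lower set $I$ with all indices at most $k$. By Lemma \ref{lm quasi}, $Z=\tau(a)+\partial S$ for a cycle $a\in C_k(I)$ and a smooth chain $S$ in $O(I)$. Each $x\in I$ of index $k$ is maximal, so the coefficient of $x$ in $a$ is the intersection number of $Z$ with $W^s(x)$. By (\ref{eq T}), $\Phi\{a\}=[Z]$. The masses of $(\varphi_t)_\#S$ and of the $(\varphi_t)_\#e_x$ decay exponentially by Theorem \ref{thm chain} (b). Together with (\ref{eq tail}) this gives the estimate.
\end{proof}

The corresponding statement for differential forms concerns the graph of the flow. Following \cite{HL}, a flow on a closed manifold has {\bf finite volume} if the map $\Gamma(p,t)=(p,\varphi_t(p))$ on $M\times[0,\infty)$ has finite $(n+1)$-dimensional volume.

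\begin{theorem}\label{thm HL}
Let $M$ be closed.
\begin{itemize}
\item[(a)] If $\mu(y)\leqslant\mu(x)$ whenever $y<x$, the flow has finite volume. The volume of $\Gamma$ on $M\times[t,\infty)$ is at most $Ce^{-ct}$.
\item[(b)] Let the flow be index-decreasing and $M$ oriented. Orient $W^s(x)$ by $T_xM=T_xW^s(x)\oplus T_xW^u(x)$. Then for smooth forms $\omega_1,\omega_2$ of complementary degrees
$$
 \int_M\omega_1\wedge\varphi_t^*\omega_2
 =\sum_{\mu(x)=\deg\omega_2}\ \int_{W^s(x)}\omega_1\int_{W^u(x)}\omega_2+O(e^{-ct}).
$$
\end{itemize}
\end{theorem}
\begin{proof}
(a) Apply Lemma \ref{lm shadow} with $K=M$ to both $f$ and $-f$, with the same $r,\kappa,N$. By Lemma \ref{lm order} (a) we can take $r$ so small that $z\leqslant y$ whenever an orbit passes within $r$ of $y$ and later within $r$ of $z$. On $M\times[0,2L]$ consider
$$
 \beta(p,q)=\big(p,\varphi_{2Ls+q}(p)\big)=\big(\varphi_{-Ls}(p^-),\varphi_{Ls}(p^+)\big),
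 \qquad p^-=\varphi_{Ls}(p),\quad p^+=\varphi_{Ls+q}(p).
$$
Let $h_s$ be the metric induced by the map with components $(p,q)$, $\varphi_{as}(p)$ and $\varphi_{as}(\varphi_q(p))$, $0\leqslant a\leqslant2L$. Its volume is at most $C_\epsilon e^{\epsilon s}$, by Corollary \ref{cor graph} applied to the simplices of a triangulation. Also $\|D\beta\|\leqslant1$.

Fix $(p,q)$. Lemma \ref{lm shadow}, used for $-f$ at $p^-$ and for $f$ at $p^+$, gives a map from a neighborhood of $(p,q)$ into some $W^s(y)\times W^u(z)$ whose differential at $(p,q)$ differs from $D\beta$ by at most $Ce^{-s}$. The orbit of $p$ passes within $r$ of $y$ before the time $Ls$, and within $r$ of $z$ after it. So $z\leqslant y$, and
$$
 \dim\big(W^s(y)\times W^u(z)\big)=n-\mu(y)+\mu(z)\leqslant n.
$$
As in Theorem \ref{thm chain} (b), the $(n+1)$-dimensional Jacobian of $\beta$ is at most $Ce^{-s}$. Integrate and sum over $s$.

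(b) The deduction from finite volume is in the spirit of \cite{HL}. Let $\Gamma_t$ be the current of the graph of $\varphi_t$. By (a), $\Gamma_t$ converges exponentially fast in the flat norm to an integral flat cycle $\Gamma_\infty$. By Lemma \ref{lm order} (a), its support lies in $\bigcup_{z\leqslant y}W^s(y)\times W^u(z)$. The part $Y$ of this union with $z<y$ is compact and has $\Hcal^n(Y)=0$. In the complement of $Y$, the $W^s(x)\times W^u(x)$ are disjoint closed submanifolds. They have finite volume by Theorem \ref{thm volume} for $\pm f$. Thus (F3) and (F2) give
$$
 \Gamma_\infty=\sum_xm_x\,[W^s(x)\times W^u(x)].
$$
To find $m_x$, let $D=D_x\times D'_x$, where $D'_x$ is the analogous disc in $W^s(x)$. The cycles $\Gamma_0$ and $\Gamma_\infty$ are homologous within the closed set $\{\,(p,p')\,|\,f(p')\leqslant f(p)\,\}$, which meets $D$ only in $(x,x)$. So they have the same intersection number with $D$. The diagonal and $W^s(x)\times W^u(x)$ meet $D$ transversely at $(x,x)$, with the same sign by our choice of orientations. Hence $m_x=1$. Now evaluate on $\mathrm{pr}_1^*\omega_1\wedge\mathrm{pr}_2^*\omega_2$.
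\end{proof}

\section{Counterexamples}\label{sc ex}
Recall from \cite{Sch-eq} that a $k$-dimensional pseudo-cycle is a smooth map $\chi\colon V\to M$ of an oriented $k$-manifold whose limit set $\chi(V^\infty)$ is covered by a smooth image of a manifold of dimension at most $k-2$.

\begin{theorem}\label{thm sharp}
\begin{itemize}
\item[(a)] On $M=S^2\times S^2$ there are a Morse function and a smooth metric with the following properties. An unstable manifold $W^u(x)$ of dimension $2$ has infinite area, and $A_x$ is the union of all unstable manifolds of dimension at most $2$. The $2$-dimensional pseudo-cycles in $A_x$ and the integral flat $2$-cycles of finite mass in $A_x$ all represent classes in one subgroup of rank one of $H_2(M;\bbz)=\bbz^2$.
\item[(b)] For every integer $r\geqslant1$ there are a smooth Morse function on $S^2\times S^1$ and a metric of class $C^r$ whose flow is index-decreasing and has a $2$-dimensional unstable manifold of infinite area.
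\end{itemize}
\end{theorem}
By (a), Theorem \ref{thm main} (c) fails for $\alpha=0$, and the strict inequality in Theorem \ref{thm volume} cannot be replaced by a weak one.

\begin{proof}
We use a standard modification, cf.~\cite[Lemma 4.7]{Mil}. Given an isotopy of a regular level set, starting at the identity, one can alter $X$ in a collar just above that level so that the flow lines arrive displaced by the final map of the isotopy. The new field $X'$ has $df(X')<0$ on the collar. It is the negative gradient of $f$ for the metric $g'$ which agrees with $g$ on the tangent spaces of the level sets, makes $X'$ orthogonal to them, and has $g'(X',X')=-df(X')$. An isotopy of class $C^{r+1}$ gives a metric of class $C^r$. In both examples we multiply $f$ by a large constant, so that the Morse chart at $y$ contains $\{|u|,|v|\leqslant2\}$ and $f(x)>f(y)+1$.

(a) Let $f$ be the height function of the first factor plus twice that of the second. Besides the extrema it has two critical points $y$ and $x$ of index $2$, with $f(y)<f(x)$. Near $y$ take coordinates $(u,v)\in\bbc^2$ with $f=f(y)+\frac12(|v|^2-|u|^2)$ and the Euclidean metric, so that $\varphi_t(u,v)=(e^tu,e^{-t}v)$. The level $f=f(y)+\frac12$ is a connected $3$-manifold. It contains the smooth embedded arc
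$$
 \theta\mapsto\Big(\eta(\theta),\sqrt{1+|\eta(\theta)|^2}\,e^{i\theta}\Big),\quad|\theta|\leqslant\tfrac12,\qquad
 \eta(\theta)=\begin{cases}e^{(-1+i)/\theta},&\theta>0,\\0,&\theta\leqslant0.\end{cases}
$$
Any two embedded arcs in this level are ambient isotopic, so we can arrange that $W^u(x)$ contains this one. Then $y<x$, and $B_x$ consists of $W^u(y)$ and the minimum.

Let $0<|u_0|<1$. For $u$ in a small disc around $u_0$ and every large $j$, the equation $e^t\eta(\theta)=u$ has the solution
$$
 1/\theta=\arg u+2\pi j,\qquad t=\log|u|+1/\theta .
$$
So $W^u(x)$ contains infinitely many disjoint graphs over this disc, and they converge to $\{v=0\}$. Thus $W^u(x)$ has infinite area in every neighborhood of $(u_0,0)$.

Let $G$ be the image of $H_2(O(J_x))$ in $H_2(M)$. It has rank one by Lemma \ref{lm quasi}. By (F3), a flat $2$-cycle in $A_x$ is a multiple of $[W^u(x)]$ outside $B_x$. If its mass is finite, this multiple is zero. The cycle then lies in $B_x\subset O(J_x)$, and its class lies in $G$.

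Now let $\chi$ be a pseudo-cycle with image in $A_x$. Its limit set is compact and countable, and $\chi$ is proper over the complement of this set. So $\chi$ has a degree over the connected surface $W=W^u(x)\setminus\chi(V^\infty)$. If the degree were nonzero, $\chi$ would cover $W$. Choose $(u_0,0)\notin\chi(V^\infty)$, with a compact neighborhood disjoint from $\chi(V^\infty)$. The preimage of this neighborhood is compact, so $W$ would have finite area in it, a contradiction. Hence the degree is zero. In Alexander--Spanier homology, as in \cite[Section 3]{Sch-eq}, the class of $\chi$ in $H_2(A_x)$ therefore restricts to zero in $H_2^\infty(W^u(x))\cong H_2^\infty(W)=\bbz$. By exactness it comes from $H_2(B_x)$, and its image in $H_2(M)$ lies in $G$.

(b) Let $f$ be twice the height function of $S^2$ plus that of $S^1$. It has one critical point of each index, and the critical values increase with the index. So every metric gives an index-decreasing flow. Let $y$ and $x$ have indices $1$ and $2$, and put $m=2r+3$. Near $y$ take coordinates $(u,v)\in\bbr\times\bbc$ with $f=f(y)+\frac12(|v|^2/m-u^2)$ and the Euclidean metric, so that $\varphi_t(u,v)=(e^tu,e^{-t/m}v)$. The level $f=f(y)+\frac1{2m}$ is a torus, with local coordinates $(\theta,u)$ given by $v=\sqrt{1+mu^2}\,e^{i\theta}$. Put $\eta(\theta)=\theta^m\sin(1/\theta)$ for $\theta>0$ and $\eta(\theta)=0$ otherwise. This function is of class $C^{r+1}$.

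By a smooth isotopy, move an arc of the unstable circle of $x$ to $\{u=0\}$ near $\theta=0$. Then apply the shear $(\theta,u)\mapsto(\theta,u+\eta(\theta))$, cut off outside a small neighborhood of the origin. For the resulting $C^r$ metric, $W^u(x)$ contains the arc $u=\eta(\theta)$ for small $\theta$.

Fix $u_0\in[\frac12,1]$. For each large $j$, the orbits starting at the points of this arc with $2\pi j<1/\theta<2\pi j+\pi$ meet the plane $u=u_0$ in a curve along which
$$
 |v|=\big(\eta(\theta)/u_0\big)^{1/m}\sqrt{1+m\,\eta(\theta)^2}.
$$
This tends to $0$ at the ends of the curve, and it is at least $\theta$ at $1/\theta=2\pi j+\pi/2$. The curves are disjoint, and their total length is at least $\sum_j(2\pi j+\pi/2)^{-1}=\infty$. By the coarea formula, $W^u(x)$ has infinite area.
\end{proof}

\end{document}
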